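\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Total curvature and unwinding shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I.~B\'ar\'any, K.~Kuperberg, and T.~Zamfirescu proved that a shortest path on
a convex polytope lying between concentric balls of radii $r$ and $1$ has total
curvature less than $4\pi^2r^{-2}$. We derive the bound $9/r$ from one
telescoping sum. We then show that the balls are not needed at all: unwinding
the path like a taut string gives a short proof of the bound $38$, which is
less than $4\pi^2$, for every convex polytope in $\R^3$. With another constant,
this proof works in every dimension.
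\end{abstract}
\maketitle

\section{Introduction}

For a polygonal path $P=[z_0,z_1,\ldots,z_n]$, let $\xi_i\in[0,\pi]$ be the
angle through which it turns at $z_i$. The sum
$$t(P)=\xi_1+\cdots+\xi_{n-1}$$
is its {\em total curvature}. P.~Agarwal, S.~Har-Peled, M.~Sharir, and
K.~Varadarajan \cite{AHSV} asked whether an absolute constant bounds $t(P)$
when $P$ is a shortest path on the boundary of a convex polytope
$Q\subset\R^3$.

I.~B\'ar\'any, K.~Kuperberg, and T.~Zamfirescu \cite[Theorem~1]{BKZ} showed that
\begin{equation}\label{bkz}
t(P)<4\pi^2r^{-2}\qquad\text{if}\quad rB\subset Q\subset B,
\end{equation}
where $B$ is the unit ball. They cut $P$ into pieces along which the normals
stay in a spherical cap, estimate each piece, and count the pieces. A related
estimate is due to I.~Liberman \cite{Lib}. The simplest earlier argument we
know is a guided exercise of A.~Petrunin and S.~Zamora Barrera \cite{PZ}. It
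treats smooth surfaces, by differentiating $\|\gamma\|^2$ twice along a geodesic
$\gamma$. The question itself was answered by N.~Lebedeva and A.~Petrunin
\cite{LP}, who obtained the constant $1000^{1000}$ through a long analysis of
the ways in which a path can cross a shadow boundary.

We give two independent proofs of \eqref{bkz}. The shorter one, in
section~\ref{ratio}, yields $t(P)<9/r$. Its telescoping sum is the discrete form
of the computation in \cite{PZ}, and we claim no novelty for that idea. What is
gained is that the geodesic equation, the smoothing of $Q$, and the passage to
the limit all disappear, as does the subdivision used in \cite{BKZ}.

The second proof is our main contribution. It is longer than the first, and than
the exercise in \cite{PZ}, but it never mentions the balls and gives
$t(P)<38<4\pi^2$ for all $Q$. So it also replaces the argument of \cite{LP}. We
regard $P$ as a taut string and unwind it from $Q$. In section~\ref{unwind} we
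see that the loose end never moves away from any of its later positions. In
section~\ref{all} we deduce that it travels less than $19$ times the length of
the string. Doing this once from each end proves the bound.

Two ingredients of the second proof are known, although we prove both.
Lemma~\ref{taut} is a polyhedral version of the observation behind the problem
``Involute of geodesic'' in \cite{Pet}, which to our knowledge goes back to
A.~Milka \cite{Mil}. Lemma~\ref{length} is the mean width estimate of
P.~Manselli and C.~Pucci \cite{MP}; see also \cite{DDDL}. The link between them,
Lemma~\ref{approach}, and its use for total curvature appear to be new.

\section{Total curvature for a polytope between two balls}\label{ratio}

Throughout, $Q$ is a convex polytope with interior points, and
$P=[z_0,\ldots,z_n]$ is a shortest path on $\bd Q$ from $a=z_0$ to $b=z_n$, of
length $L$ and with corners $z_1,\ldots,z_{n-1}$. We assume $n\ge2$, since
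otherwise $t(P)=0$. Write $x_i$ for the unit vector in the direction of
$z_i-z_{i-1}$. Choose a supporting plane $\Pi_i$ of $Q$ containing
$[z_{i-1},z_i]$, and let $H_i\supset Q$ be the closed half-space it bounds.

Call a path in $\R^3$ {\em free} if it avoids the interior of $Q$. The nearest
point map onto $Q$ does not increase distances, and it sends free paths into
$\bd Q$. Therefore
\begin{equation}\label{free}
\text{every free path from $a$ to $b$ has length at least $L$.}
\end{equation}

\begin{theorem}\label{balls}
If $rB\subset Q\subset B$ with $r>0$, then $t(P)<9/r<4\pi^2r^{-2}$.
\end{theorem}

\begin{proof}
Let $q\in Q$ and push the corner $z_i$ out to $z_i+\e(z_i-q)$, $\e>0$. This
point is interior to neither $H_i$ nor $H_{i+1}$, so the path stays free. By
\eqref{free}, the derivative $(z_i-q)\cdot(x_i-x_{i+1})$ of its length at $\e=0$
is non-negative. Take $q$ of norm $r$ in the direction of $x_i-x_{i+1}$, and sum
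over the corners:
$$r\sum_{i=1}^{n-1}\|x_i-x_{i+1}\|\le\sum_{i=1}^{n-1}z_i\cdot(x_i-x_{i+1})
=L+a\cdot x_1-b\cdot x_n\le L+\|a\|+\|b\|.$$
The path that goes radially from $a$ to $\bd B$, follows a shortest great circle
arc, and returns radially to $b$ is also free. Hence
$L\le(1-\|a\|)+\pi+(1-\|b\|)$. Since
$\xi_i\le\pi\sin(\xi_i/2)=\frac\pi2\|x_i-x_{i+1}\|$, we get
$t(P)\le\pi(\pi+2)/(2r)<9/r$. Finally, $r\le1$.
\end{proof}

From now on no assumption is made on the shape of $Q$.

\section{Unwinding shortest paths}\label{unwind}

Let $\ell_i$ be the length of the part of $P$ from $z_i$ to $b$, and put
$b_i=z_i+\ell_ix_i$ $(i=1,\ldots,n)$. This is where $P$ would end if it went
straight on at $z_i$. We have $b_n=b$ and $b_{i+1}=z_i+\ell_ix_{i+1}$.

Consider a corner $z_i$. The planes $\Pi_i$ and $\Pi_{i+1}$ differ, for otherwise
$[z_{i-1},z_{i+1}]$ would be a free shortcut. So $W_i=H_i\cap H_{i+1}$ is a wedge
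containing $Q$, and its edge $E_i$ passes through $z_i$. Use cylindrical
coordinates about $E_i$, with the angle $\theta$ chosen so that
$$W_i=\{\theta_i\le\theta\le\pi\},\qquad 0<\theta_i<\pi,$$
and the face $\theta=\pi$ lies in $\Pi_i$. Turning the other face from
$\theta=\theta_i$ to $\theta=0$ unfolds $\bd W_i$ onto $\Pi_i$. All paths on
$\bd W_i$ are free, so by \eqref{free} the unfolding straightens
$[z_{i-1},z_i,z_{i+1}]$. It therefore carries $b_{i+1}$ to $b_i$, along a
circular arc $A_i$ with axis $E_i$.

Orient $A_i$ from $b_i$ to $b_{i+1}$. The arcs $A_1,\ldots,A_{n-1}$ form a curve
$A$ from $b_1$ to $b$, the {\em involute} of $P$. The arc $A_i$ lies on the
sphere of radius $\ell_i$ about $z_i$, and the radii to its endpoints make the
angle $\xi_i$. So the length of $A$ satisfies
\begin{equation}\label{lower}
|A|\ge\sum_{i=1}^{n-1}\ell_i\xi_i .
\end{equation}

Let $\delta(y)$ be the infimum of the lengths of the free paths from $a$ to $y$.

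\begin{lemma}\label{taut}
For every $y\in A$ we have $\delta(y)\ge L$.
\end{lemma}

\begin{proof}
Since $\delta(b_n)=L$ and $b_i\in A_i$, it suffices to show that
$\delta(y)\ge\delta(b_{i+1})$ for $y\in A_i\setminus\{b_{i+1}\}$. The wedge
$W=\{\theta_i\le\theta\le\theta(y)+\pi\}$ contains $Q$ but not $y$. Thus a free
path from $a$ to $y$ meets $\bd W$ at some point $v$, and its part after $v$ has
length at least $\|v-y\|$. We replace this part by a path from $v$ to $b_{i+1}$
that lies on $\bd W$, hence is free, and has length at most $\|v-y\|$.

If $v$ is on the face $\theta=\theta_i$, take the segment $[v,b_{i+1}]$; no point
of $A_i$ is nearer to $v$ than $b_{i+1}$. If $v$ is on the face
$\theta=\theta(y)+\pi$, then $[v,y]$ meets $E_i$ at a point $w$. In this case take
$[v,w,b_{i+1}]$, noting that $\|w-b_{i+1}\|=\|w-y\|$.
\end{proof}

A piecewise smooth curve $c$, parameterized by arc length, is called
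{\em self-approaching} if $(c(t)-c(s))\cdot c'(s)\ge0$ whenever $t>s$ and $c$ is
smooth at $s$. In other words, $\|c(t)-c(s)\|$ is a non-increasing function of
$s$ for $s\le t$.

\begin{lemma}\label{approach}
The involute $A$ is self-approaching and lies in a half-ball of radius $L$.
\end{lemma}

\begin{proof}
We claim that $A_j\subset H_i$ for $i\le j$. Suppose $y\in A_j\setminus H_i$. The
path $[z_0,\ldots,z_j,y]$ has length $L$. Its part after $z_{i-1}$ begins with a
segment in $\Pi_i$ and ends off $\Pi_i$, so it is not straight. Hence
$[z_0,\ldots,z_{i-1},y]$ has length less than $L$. This path is free, because its
last segment avoids the interior of $H_i$. That contradicts Lemma~\ref{taut}, and
the claim follows.

The tangent vector of $A_i$ at a point $y$ is the inner normal of the half-space
$\{\theta(y)\le\theta\le\theta(y)+\pi\}$, whose boundary passes through $y$. This
half-space contains the rest of $A_i$. It also contains $W_i=H_i\cap H_{i+1}$
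and therefore, by the claim, every $A_j$ with $j>i$. So $A$ is self-approaching.

Finally, $A\subset H_1$, $a\in\Pi_1$, and the paths $[z_0,\ldots,z_j,y]$ show that
all points of $A$ are within distance $L$ of $a$.
\end{proof}

\section{Bounded total curvature for all polytopes}\label{all}

\begin{lemma}\label{length}
A self-approaching curve $c\colon[0,\lambda]\to\R^3$ in a half-ball of radius $L$
has length $\lambda<19L$.
\end{lemma}

\begin{proof}
Put the origin at the centre of the ball and define
$$m(s)=\int_{S^2}\max_{t\ge s}\,e\cdot c(t)\;de,$$
where $de$ is the area element of the unit sphere. The function $m$ is Lipschitz,
and $m(\lambda)=0$. Integrating the support function of the half-ball, we find
$$m(0)\le2\pi L+2\pi L\int_0^{\pi/2}\sin^2\varphi\,d\varphi
=\Bigl(2\pi+\frac{\pi^2}{2}\Bigr)L.$$
We shall show that $-m'(s)\ge\pi/(3\sqrt3)$ at every $s\in(0,\lambda)$ where $c$
is smooth and $m$ is differentiable. This gives
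$\lambda\le3\sqrt3\,(2+\pi/2)L<19L$.

Let $S$ be the closure of the set of unit vectors in the directions of the
non-zero vectors $c(s)-c(t)$, $t>s$. Then $-c'(s)\in S$. For $s<t\le t'$, squaring
$\|c(t')-c(t)\|\le\|c(t')-c(s)\|$ gives
$$2\,(c(s)-c(t))\cdot(c(s)-c(t'))\ge\|c(s)-c(t)\|^2\ge0.$$
So any two vectors of $S$ have a non-negative scalar product. In particular, the
origin is not interior to $\conv S$, and the point $p$ of $\conv S$ nearest to
the origin is a boundary point. Carath\'eodory's theorem, applied in a supporting
plane at $p$, expresses $p$ as a convex combination $\mu_1v_1+\mu_2v_2+\mu_3v_3$
of vectors of $S$. Thus $\|p\|^2\ge\mu_1^2+\mu_2^2+\mu_3^2\ge1/3$. By the choice
of $p$, the unit vector $u=p/\|p\|$ satisfies
$$u\cdot v\ge\|p\|\ge1/\sqrt3\qquad\text{for all }v\in S.$$

Let $D\subset S^2$ be the cap with centre $u$ and angular radius
$\arcsin(1/\sqrt3)$; then $\int_De\,de=\frac\pi3u$. Each $e\in D$ makes an angle
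of at most $\pi/2$ with each $v\in S$, so for $e\in D$ the maximum in $m(s)$ is
attained at $t=s$. For the other $e$, the maximum does not drop when $s$ is
replaced by $s-\e$. Hence
$$m(s-\e)-m(s)\ge\int_De\cdot(c(s-\e)-c(s))\,de
=\frac\pi3\,u\cdot(c(s-\e)-c(s)).$$
Dividing by $\e$ and letting $\e\downarrow0$, we obtain
$-m'(s)\ge\frac\pi3\,u\cdot(-c'(s))\ge\pi/(3\sqrt3)$.
\end{proof}

\begin{theorem}\label{universal}
Every shortest path $P$ on the boundary of a convex polytope in $\R^3$ satisfies
$t(P)<38<4\pi^2$.
\end{theorem}

\begin{proof}
By \eqref{lower} and Lemmas \ref{approach} and \ref{length}, we have
$\sum\ell_i\xi_i<19L$. The same inequality for $P$ traversed backwards reads
$\sum(L-\ell_i)\xi_i<19L$. Add the two and divide by $L$.
\end{proof}

\begin{remark}
{\rm The proof is valid in $\R^d$. In section~\ref{unwind} the planes become
hyperplanes and the edges $E_i$ have codimension two. In Lemma~\ref{length},
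replace $\sqrt3$ by $\sqrt d$. If $\kappa_d$ is the volume of the unit $d$-ball,
then $-m'\ge\kappa_{d-1}d^{-d/2}$ and $m(0)\le d\kappa_dL$. Therefore
$t(P)\le2d^{1+d/2}\kappa_d/\kappa_{d-1}$.}
\end{remark}

By \cite[Section~2]{LP}, a shortest path on a limit of convex surfaces in $\R^3$
is a pointwise limit of shortest paths on those surfaces, and total curvature is
lower semicontinuous under pointwise convergence. So $t(P)\le38$ holds on the
boundary of every convex body in $\R^3$. We do not know the best constant. An
example in \cite{BKZ} shows that it exceeds $2\pi$.

\end{document}
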